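\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}

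\title[Natural multiplicities via Cramer's rule]{The transformation rule for natural multiplicities via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Jeffries--Smirnov transformation rule for multiplicities under quasi-\'etale extensions. It applies Cramer's rule to a single matrix, and uses neither the trace map nor duality. The original proof tacitly uses a hypothesis on the Galois closure. We show that the general statement is false without it, and that it is not needed for F-signature or differential signature.
\end{abstract}

\maketitle

\section{Introduction}

The F-signature of a local ring of positive characteristic was defined by Huneke and Leuschke \cite{HL}, and Tucker \cite{Tucker} proved that it exists as a limit. Carvajal-Rojas, Schwede, and Tucker \cite{CRST} determined how it changes under a finite extension that is \'etale in codimension one, and deduced a bound on local \'etale fundamental groups. Jeffries and Smirnov \cite{JS} then found that such a rule does not depend on Frobenius. It holds for multiplicities computed by sufficiently natural families of ideals, among them the differential signature of \cite{BJNB}. The purpose of this note is to simplify the proof of their theorem. The terminology is recalled in Section~\ref{sec:def}.

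\begin{theoremx}[Theorem~\ref{thm:main}]\label{thmA}
Let $A$ assign a bounded family of ideals to each ring in a category $\cR$ of local rings, compatibly with contraction along finite split quasi-\'etale morphisms. Let $(R,\m,k)\subseteq(S,\n,l)$ be such a morphism between normal domains, with Galois closure $T$. If the $R$-algebra maps $S\to T$ belong to $\cR$ and split, then
\[ [S:R]\,\e_A^{\pm}(R)=[l:k]\,\e_A^{\pm}(S). \]
\end{theoremx}

The proof in \cite{JS} establishes two inequalities separately, using a map from a free module to $S$ and a map from $S$ to a free module. To control the second map it uses that the trace generates $\Hom_R(S,R)$, builds splittings out of the trace, and follows ideals through traces in the tower $R\subseteq S\subseteq T$. We discard the second map, and all of this with it. Elements $b_1,\dots,b_r\in S$ that form a basis over $\Frac R$ give a map
\[ (R/A(R)_n)^{r}\longrightarrow S/A(S)_n. \]
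By Cramer's rule, its kernel is killed by the discriminant of the basis. So its kernel and cokernel are both negligible, and the equality follows in one step. The assumptions in \cite{JS} that the ideals are characteristic and the rings excellent are not needed. The Henselian assumption only serves to make $T$ local.

The condition on $T$ requires comment. It is absent from the statement of \cite[Theorem~2.10]{JS}, but the proof given there uses it (Remark~\ref{rem:G}). It cannot be removed: Section~\ref{sec:ex} shows that the statement as printed is false, even when $\cR$ consists of all excellent normal Henselian local domains. Thus Theorem~\ref{thmA} is the general theorem of \cite{JS} with its tacit hypothesis made explicit. For the two invariants that motivate that theorem, we prove the rule with no condition on $T$.

\begin{theoremx}[Theorem~\ref{thm:sig}]
Let $\operatorname{s}$ be F-signature or differential signature. If $(R,\m,k)\subseteq(S,\n,l)$ is a finite split quasi-\'etale extension of normal local domains, then $[S:R]\operatorname{s}(R)=[l:k]\operatorname{s}(S)$.
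\end{theoremx}

The framework, the passage to the Galois closure, and the comparison of $S$ with a free submodule are taken from \cite{JS}. The length estimates are of a kind that is standard in Hilbert--Kunz theory; see \cite{Huneke}. The use of Cramer's rule is modeled on the classical proof that a discriminant is a common denominator for a ring of integers \cite[Chapter~2, Theorem~9]{Marcus}. Our observation is that the same argument works modulo ideals.

Other transformation rules concern particular invariants. For F-signature, Carvajal-Rojas and St\"abler \cite{CRS} obtain very general ones from Grothendieck duality, and \cite{CLMST} treats perfectoid signature. Degree formulas for normalized volume, which rest on the volumes of Galois-invariant valuations, are in \cite{LX,XZ}.

\section{Natural multiplicities}\label{sec:def}

We follow the terminology of \cite{JS}. Rings are commutative and Noetherian, and morphisms of local rings are local. Fix an infinite set $\Lambda$ of positive integers.

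\begin{definition}
A family of ideals $I_\bullet=(I_n)_{n\in\Lambda}$ in a local ring $(R,\m)$ of dimension $d$ is \emph{bounded} if there is an integer $a>0$ with $\m^{an}\subseteq I_n$ for all $n$. Its \emph{upper and lower volumes} are
\[ \vol^+(I_\bullet)=\limsup_{n\in\Lambda}\frac{\ell_R(R/I_n)}{n^d},\qquad \vol^-(I_\bullet)=\liminf_{n\in\Lambda}\frac{\ell_R(R/I_n)}{n^d}. \]
\end{definition}

\begin{definition}
Let $\cR$ be a subcategory of the category of local rings. A \emph{bounded assignment} $A$ on $\cR$ chooses a bounded family $A(R)_\bullet$ for each $R\in\cR$. Its multiplicities are $\e_A^\pm(R)=\vol^\pm(A(R)_\bullet)$. It has the \emph{intersection property} for a morphism $\phi\colon R\to S$ if $\phi^{-1}(A(S)_n)=A(R)_n$ for all $n$.
\end{definition}

A map $R\to S$ is \emph{split} if it has an $R$-linear left inverse. It is \emph{quasi-\'etale} if it is \'etale at every height one prime of $S$. For a finite extension of domains $R\subseteq S$, we write $K\subseteq L$ for the fraction fields and $r=[S:R]=[L:K]$.

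For fields the transformation rule is immediate from the intersection property, so we assume that $d\geq1$. Then $L/K$ is separable whenever $R\subseteq S$ is quasi-\'etale.

\begin{definition}
Let $R\subseteq S$ be a finite extension of normal domains with $L/K$ separable, and let $M$ be the Galois closure of $L/K$. The \emph{Galois closure} of $R\subseteq S$ is the integral closure $T$ of $R$ in $M$.
\end{definition}

The domain $T$ is finite over $R$, so it is local if $R$ is Henselian. There are exactly $r$ maps of $R$-algebras $\sigma_1,\dots,\sigma_r\colon S\to T$. Each is the inclusion followed by an element of $\Gal(M/K)$, so if one of them splits then all do.

\begin{theorem}[Transformation rule]\label{thm:main}
Let $A$ be a bounded assignment on $\cR$ that has the intersection property for all finite split quasi-\'etale morphisms of $\cR$. Let $(R,\m,k)\subseteq(S,\n,l)$ be such a morphism between normal domains of dimension $d$, with Galois closure $T$. Assume that
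\begin{equation}\tag{G}\label{G}
\text{the maps }\sigma_i\colon S\to T\text{ belong to }\cR\text{ and split.}
\end{equation}
Then $[l:k]\,\ell_S(S/A(S)_n)=[S:R]\,\ell_R(R/A(R)_n)+O(n^{d-1})$. In particular,
\[ [S:R]\,\e_A^+(R)=[l:k]\,\e_A^+(S)\qquad\text{and}\qquad [S:R]\,\e_A^-(R)=[l:k]\,\e_A^-(S). \]
\end{theorem}

\begin{remark}\label{rem:G}
The proof of \cite[Theorem~2.10]{JS} uses both parts of \eqref{G}. It applies the intersection property to $S\subseteq T$. It then invokes \cite[Corollary~3.4]{JS}, which requires this inclusion to split, and \cite[Lemma~3.5]{JS}, which requires $\cR$ to be a full subcategory containing $T$.

Condition \eqref{G} is often automatic. The first part holds if $\cR$ is full and contains $T$. The second holds if $[T:S]$ is a unit in $S$, by averaging over $\Gal(M/L)$. This covers the cases where $L/K$ is Galois, where $k$ has characteristic zero, and where $k$ has characteristic at least $r$. The second part also holds if $S$ is a splinter.

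In \cite{JS} the ideals $A(R)_n$ are also required to be \emph{characteristic}, that is, stable under the automorphisms of $R$ in $\cR$. This is a special case of the intersection property, since automorphisms are finite, split, and \'etale.
\end{remark}

\section{Proof of the transformation rule}\label{sec:proof}

In the first two lemmas, $(R,\m,k)\subseteq(S,\n,l)$ is a finite extension of local domains of dimension $d$, and $b_1,\dots,b_r\in S$ form a basis of $L$ over $K$.

\begin{lemma}\label{lem:length}
Let $I_\bullet$ be a bounded family in $R$, and let $J_\bullet$ be a family in $S$ with $I_n\subseteq J_n$. Suppose that there is a nonzero $c\in R$ such that, for all $n$ and all $a_1,\dots,a_r\in R$,
\begin{equation}\label{eq:c}
a_1b_1+\dots+a_rb_r\in J_n\quad\Longrightarrow\quad ca_1,\dots,ca_r\in I_n.
\end{equation}
Then
\begin{equation}\label{eq:rule}
[l:k]\,\ell_S(S/J_n)=r\,\ell_R(R/I_n)+O(n^{d-1}).
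\end{equation}
\end{lemma}

\begin{proof}
Replacing $c$ by a nonzero multiple, we may assume that $cS\subseteq\sum_jRb_j$. Put $\varepsilon_n=\ell_R(R/(I_n+cR))$. Since $I_\bullet$ is bounded and $\dim R/cR<d$, the Hilbert--Samuel polynomial of $R/cR$ gives $\varepsilon_n=O(n^{d-1})$. Consider the map
\[ (R/I_n)^r\longrightarrow S/J_n,\qquad (a_j)\longmapsto\textstyle\sum_ja_jb_j. \]
Its cokernel is killed by $I_n+cR$, so it has length at most $\mu\varepsilon_n$, where $\mu$ is the number of generators of the $R$-module $S$. By \eqref{eq:c}, its kernel lies in the kernel of multiplication by $c$ on $(R/I_n)^r$. The latter has length $r\varepsilon_n$, because an endomorphism of a module of finite length has kernel and cokernel of equal length. So the $R$-lengths of source and target differ by $O(n^{d-1})$, which is \eqref{eq:rule}.
\end{proof}

\begin{lemma}\label{lem:cramer}
Suppose that $R$ and $S$ are normal and $L/K$ is separable. Let $H_\bullet$ be a family of ideals in the Galois closure $T$, and put $J_n=H_n\cap S$ and $I_n=H_n\cap R$. If $I_\bullet$ is bounded and $\sigma_i(J_n)\subseteq H_n$ for all $i$ and $n$, then \eqref{eq:rule} holds.
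\end{lemma}

\begin{proof}
The determinant $\Delta=\det(\sigma_i(b_j))\in T$ is nonzero, because distinct field embeddings are linearly independent. The Galois group permutes the rows of the matrix, so $c=\Delta^2$ lies in $T\cap K=R$. If $\sum_ja_jb_j\in J_n$ with $a_j\in R$, then
\[ \sigma_i(b_1)a_1+\dots+\sigma_i(b_r)a_r\in H_n\qquad(i=1,\dots,r). \]
Cramer's rule gives $\Delta a_j\in H_n$. Hence $ca_j\in H_n\cap R=I_n$, and Lemma~\ref{lem:length} applies.
\end{proof}

It remains to know that the maps $\sigma_i$ are quasi-\'etale. This is a standard fact, whose proof we recall.

\begin{lemma}\label{lem:comp}
Let $S_1,\dots,S_m$ be normal finite quasi-\'etale extensions of a normal domain $R$, contained in one field. Let $T$ be the integral closure of $R$ in the compositum $M$ of their fraction fields. Then $T$ is finite and quasi-\'etale over each $S_i$.
\end{lemma}

\begin{proof}
Finiteness holds because $M/K$ is separable. By going down, a height one prime of $T$ lies over a height one prime $\p$ of $R$. The ring $E=(S_1\otimes_R\dots\otimes_RS_m)_\p$ is finite \'etale over $R_\p$ and over each $(S_i)_\p$. In particular, it is a product of normal domains. The multiplication map $E\to M$ factors through one of them, and is injective on that factor because it is injective on $R_\p$. So this factor is normal and finite over $R_\p$ with fraction field $M$. It therefore equals $T_\p$, which is thus \'etale over each $(S_i)_\p$.
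\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comp} for the rings $\sigma_i(S)$, each $\sigma_i$ is finite and quasi-\'etale. By \eqref{G} and the intersection property, $\sigma_i^{-1}(A(T)_n)=A(S)_n$ for all $i$. We also have $A(S)_n\cap R=A(R)_n$. Apply Lemma~\ref{lem:cramer} with $H_n=A(T)_n$, divide by $n^d$, and take upper and lower limits.
\end{proof}

\section{Applications}\label{sec:app}

We now treat the two signatures without assuming \eqref{G}. For a ring $B$, let $D_n(B)$ denote one of the following sets of maps $B\to B$:
\begin{itemize}
\item if $B$ is an algebra over a fixed field $\Bbbk$, the $\Bbbk$-linear differential operators of order at most $n-1$;
\item if $B$ has characteristic $p>0$ and $n=p^e$, the additive maps $\delta$ with $\delta(a^nx)=a\delta(x)$ for all $a,x\in B$.
\end{itemize}
For a local ring $(R,\m)$, put
\[ A(R)_n=\{f\in R \mid \delta(f)\in\m\text{ for all }\delta\in D_n(R)\}. \]
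In the first case $\e_A^+$ is the differential signature, up to a factor depending only on the dimension. In the second case it is the F-signature. Both families are bounded, since $A(R)_n$ contains $\m^n$ in the first case and the Frobenius power $\m^{[n]}$ in the second.

We need one standard fact: \emph{if $B\to B'$ is a composite of \'etale maps and localizations, then each element of $D_n(B)$ extends uniquely to an element of $D_n(B')$.} Indeed, $D_n(B)=\Hom_B(P_B,B)$, where $P_B$ is the module of principal parts of order $n-1$ or the module $F^e_*B$. In either case the natural map $B'\otimes_BP_B\to P_{B'}$ is an isomorphism \cite[Tags 00UP and 0EBS]{Stacks}. Extending operators in this way is also the method of \cite{ST} and \cite[\S6]{BJNB}.

\begin{lemma}\label{lem:trace}
If $(R,\m)\subseteq(S,\n)$ is a finite quasi-\'etale extension of normal local domains, then $\Tr_{L/K}(A(S)_n)\subseteq A(R)_n$.
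\end{lemma}

\begin{proof}
Let $\delta\in D_n(R)$, and let $\tilde\delta\in D_n(M)$ be its extension. By uniqueness, $\tilde\delta$ commutes with $\Gal(M/K)$. For a height one prime $\q$ of $S$, the extension can be made by way of $S_\q$, so $\tilde\delta$ preserves $S_\q$. Hence it preserves $S=\bigcap_\q S_\q$ and restricts to an element of $D_n(S)$. For $x\in A(S)_n$ we get $\tilde\delta(x)\in\n=\sqrt{\m S}$, and so
\[ \delta(\Tr_{L/K}x)=\sum_i\sigma_i(\tilde\delta(x))\in\sqrt{\m T}\cap R=\m.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:sig}
Let $A$ be either of the two assignments above. If $(R,\m,k)\subseteq(S,\n,l)$ is a finite split quasi-\'etale extension of normal local domains, then $[S:R]\,\e_A^\pm(R)=[l:k]\,\e_A^\pm(S)$.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:length}. Let $\rho\colon S\to R$ be a splitting. If $f\in R$ is not in $A(S)_n$, then $\delta(f)=1$ for some $\delta\in D_n(S)$. The map $\rho\circ\delta|_R$ lies in $D_n(R)$ and sends $f$ to $1$. This shows that $A(R)_n\subseteq A(S)_n$.

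Let $b_1^*,\dots,b_r^*\in L$ be the basis dual to $b_1,\dots,b_r$ under the trace form. Choose a nonzero $c\in R$ with $cb_j^*\in S$ for all $j$. If $x=\sum_ja_jb_j\in A(S)_n$, then $ca_j=\Tr_{L/K}(cb_j^*x)$ lies in $A(R)_n$ by Lemma~\ref{lem:trace}. This is \eqref{eq:c}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sig} contains \cite[Theorem~4.3]{JS}, and for F-signature it recovers the rule of \cite{CRST}. The bound on fundamental groups in \cite[Theorem~4.6]{JS} uses the general rule only through this case, so it is unaffected by the examples below.
\end{remark}

\section{Examples}\label{sec:ex}

We show that neither part of \eqref{G} can be omitted. Nothing in this section is used above. Both examples come from one construction. By a \emph{cover} we mean an injective finite quasi-\'etale map of normal local domains.

\subsection*{The rings}
Let $k$ be algebraically closed of characteristic $0$ or $2$, and let $T=k\llbracket x_1,x_2,y_1,y_2\rrbracket$, with maximal ideal $\ft$. The involutions
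\[ \tau\colon x_i\mapsto-x_i,\ y_i\mapsto x_i+y_i\qquad\text{and}\qquad\tau'\colon x_i\mapsto x_i+y_i,\ y_i\mapsto-y_i \]
generate a group $G$ isomorphic to the symmetric group on three letters. Put $R=T^G$ and $S=T^{\langle\tau\rangle}$. These are complete normal local domains with residue field $k$, and $T$ is the Galois closure of $R\subseteq S$.

For a finite group $P$ of automorphisms of $T$, let $\fa_P$ be the ideal generated by all $g(f)-f$ with $g\in P$ and $f\in T$. Then $\fa_{\langle\tau\rangle}=(x_1,x_2)$ and $\fa_{\langle\tau'\rangle}=(y_1,y_2)$, while the subgroup of order three gives $\ft$. So height one primes of $T$ have trivial inertia in $G$, and the inclusions among $R$, $S$, and $T$ are covers. The inclusion $R\subseteq S$ has degree $3$ and is split by $\frac13\Tr$.

\subsection*{The assignment}
Let $\cN$ be the category of excellent normal Henselian local domains and all local maps between them. Call $B\in\cN$ \emph{special} if there is a cover $B\to T$.

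By purity of the branch locus \cite[Tag 0BMB]{Stacks}, a cover $T\to T'$ is \'etale. It is therefore an isomorphism, since $T$ is strictly Henselian. Now let $B\subseteq T$ and $B\subseteq B'$ be covers. Lemma~\ref{lem:comp} shows that every $B$-embedding of $B'$ into an algebraic closure of $\Frac T$ lands in $T$ and is a cover $B'\to T$. This has three consequences:
\begin{itemize}
\item the source of a cover is special if and only if its target is;
\item if $B\subseteq T$ is a cover, then $\Frac T/\Frac B$ is Galois, say with group $\Gamma_B$;
\item any two covers $B\to T$ differ by an automorphism of $T$.
\end{itemize}

For special $B$, choose a cover $B\subseteq T$ and a Sylow $2$-subgroup $P$ of $\Gamma_B$, and put
\[ A(B)_n=B\cap(\fa_P+\ft^2)^n. \]
This is independent of the choices, because Sylow subgroups are conjugate and $\alpha(\fa_P)=\fa_{\alpha P\alpha^{-1}}$ for each automorphism $\alpha$ of $T$. For all other $B$, let $A(B)_n$ be the maximal ideal. The assignment $A$ is bounded.

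It has the intersection property for all covers of nonspecial rings. It also has it for covers $B\subseteq B'$ of special rings of odd degree, since a Sylow $2$-subgroup of $\Gamma_{B'}$ is then one of $\Gamma_B$. In particular, the ideals $A(B)_n$ are characteristic.

\subsection*{The multiplicities}
Put $H_n=(x_1,x_2,y_1^2,y_1y_2,y_2^2)^n$, and let $H_n'$ be the ideal obtained by exchanging $x$ and $y$. There are $(i+1)(j+1)$ monomials of degree $i$ in $x$ and $j$ in $y$, and they lie outside $H_n$ exactly when $2i+j<2n$. Integrating over $s,t\geq0$ gives
\[ \vol^\pm(H_\bullet)=\iint_{2s+t<2}st\,ds\,dt=\frac16,\qquad
\vol^\pm(H_\bullet\cap H'_\bullet)=2\iint_{2s+t<2,\ s<t}st\,ds\,dt=\frac{20}{81}. \]
The ideal $H_n$ is $\tau$-stable and contracts to $A(S)_n$. The ideal $\bigcap_{g\in G}g(H_n)$ is $G$-stable and contracts to $A(R)_n$. It lies in $H_n\cap H_n'$ because $\tau$ and $\tau'$ are conjugate. Lemma~\ref{lem:cramer}, applied to the Galois extensions $S\subseteq T$ and $R\subseteq T$, gives $2\e_A^\pm(S)=1/6$ and $6\e_A^\pm(R)\geq20/81$. Therefore
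\begin{equation}\label{eq:fail}
[S:R]\,\e_A^\pm(R)\geq\frac{10}{81}>\frac1{12}=\e_A^\pm(S).
\end{equation}

\begin{example}
Let $k$ have characteristic $0$, and let $\cR$ be the full subcategory of $\cN$ with objects $R$ and $S$. The order of $\Gamma_B$ depends only on $B$, and it is $6$ for $R$ and $2$ for $S$. So every cover in $\cR$ has degree $1$ or $3$, and $A$ has the intersection property for it. All hypotheses of \cite[Theorem~2.10]{JS} hold, but its conclusion fails by \eqref{eq:fail}. Here $S\subseteq T$ splits, but $T\notin\cR$.
\end{example}

\begin{example}
Let $k$ have characteristic $2$, and let $\cR=\cN$. We claim that a split cover $B\subseteq B'$ of special rings has odd degree; compare \cite[\S2]{CRST}. Both residue fields equal $k$, since by the Artin--Schreier theorem $k$ has no proper subfield of finite index.

Write a splitting as $\Tr(u\cdot-)$ with $u\in\Frac B'$. The trace form is perfect over each height one prime of $B$, so $u\in B'$ by normality. Write $u=a+z$ with $a\in B$ and $z\in\m_{B'}$. Then $1=[B':B]\,a+\Tr(z)$, and $\Tr(z)\in\m_B$ as at the end of the proof of Lemma~\ref{lem:trace}. So $[B':B]$ is a unit, which proves the claim.

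Thus $A$ has the intersection property for every finite split quasi-\'etale morphism of $\cN$. Again all hypotheses of \cite[Theorem~2.10]{JS} hold, and the conclusion fails by \eqref{eq:fail}. This time the maps $S\to T$ belong to $\cR$, but they have degree $2$ and do not split.
\end{example}

\end{document}
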